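\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Law of the spectral gap and hanging trees for the Laplacian of the Erd\H{o}s--R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Erd\H{o}s--R\'enyi graph on $N$ vertices with any mean degree $1\ll d\le\log N$, the smallest nonzero eigenvalues of the Laplacian form asymptotically a Poisson process with an explicit intensity, and each eigenvector is localized on one tree hanging from the $2$-core. This proves a conjecture of Ducatez and Rivier, and gives the law of the gap in the windows around $d=(\log N)/t$ that their theorem excludes. Away from these windows, their formula $2-2\cos(\pi/(2t+1))$ extends to $d\gg(\log N)^{2/5}$, and the exponent $2/5$ is sharp. The tree is then a line if $d\gg\sqrt{\log N}$, and is not a line if $d\ll\sqrt{\log N}$.
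\end{abstract}

\section{Introduction}

\subsection{Introduction}

When its mean degree $d$ is below $\log N$, the Erd\H{o}s--R\'enyi graph contains trees joined to the rest of the graph by a single edge. These defects govern the spectral gap $\lambda_2$, the smallest nonzero eigenvalue of the Laplacian.

For $d$ of order $\log N$ above the connectivity threshold, the gap is given by the vertices of smallest degree \cite{KOB,Riv}. Its fluctuations for dense graphs are found in \cite{CLO}. For bounded or slowly growing $d$, the order of the mixing time is known \cite{BKW,FR}, and for fixed $d\neq1$ so is the exponent of the Lifshitz tail \cite{KKM,HMT}. Transitions at $d=(\log N)/t$ were conjectured for the normalized Laplacian in \cite{HKP}. The closest work is that of Ducatez and Rivier \cite{DR}. For a fixed integer $t_*\ge1$ and $(1+\epsilon)\frac{\log N}{t_*+1}\le d\le(1-\epsilon)\frac{\log N}{t_*}$, they proved that with high probability
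\begin{equation}\label{eq:DR}
\lambda_2=2-2\cos\frac{\pi}{2t_*+1}+O(1/d).
\end{equation}
They conjectured Poisson statistics and localization on a line \cite[Conjecture 6.1]{DR}, by analogy with the results of \cite{ADK} for the adjacency matrix. They also predicted that the next order depends on the first two spheres around the vertex to which the line is attached. For the remaining values of $d\asymp\log N$ they gave upper and lower bounds that differ at order one \cite[Section 6.2]{DR}.

In this paper we find the asymptotic law of $\lambda_2$ for every $d\to\infty$ up to the threshold at which leaves disappear, with no window excluded. Lines do not suffice for this. Other trees have larger eigenvalues but are more numerous, and they take over both inside the windows and for small $d$.

\subsection{Model}

Let $\G$ be the graph on $[N]$ in which each edge is present independently with probability $d/N$. Let $L=D-A$ be its Laplacian and $\lambda_2\le\lambda_3\le\cdots$ the \emph{nonzero} eigenvalues of $L$. We always assume
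\begin{equation}\label{eq:range}
d\to\infty,\qquad Nde^{-d}\to\infty ,
\end{equation}
which holds whenever $1\ll d\le\log N$. Put
\[
p_k=\frac{e^{-d}d^k}{k!},\qquad q=p_1,\qquad \theta=\frac{\log N}{d-\log d},\qquad
\omega_x=\frac{\pi}{2x+1},\qquad \mu_x=2-2\cos\omega_x ,
\]
so that $Nq^\theta=1$ and $\theta>1$. We call $d$ \emph{nonresonant} if $\theta$ stays at distance at least $\epsilon_0$ from the integers for some fixed $\epsilon_0>0$, and we then write $t_*=\lfloor\theta\rfloor$. The regimes of \eqref{eq:DR} are nonresonant.

The $2$-core is the largest subgraph of minimum degree at least two. For a vertex $z$ of the $2$-core, $k_z$ is its degree in the $2$-core. Its \emph{hanging tree} $T_z$ is the component of $z$, rooted at $z$, after the edges of the $2$-core are deleted.

Sums over $T$ run over isomorphism classes of finite rooted trees, with root $o$. The line with $n$ vertices, rooted at an end, is $\LL_n$. For $\gamma>0$ let $\mu(T,\gamma)$ be the smallest eigenvalue of the weighted Laplacian $L(T)+\gamma\one_o\one_o^*$, and let $\mu(T,\infty)$ be its limit. For instance $\mu(\LL_n,1)=\mu(\LL_{n+1},\infty)=\mu_n$. For $E>0$ set
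\[
\gamma_T(E)=\sup\{E\|f\|^2-\langle f,L(T)f\rangle: f(o)=1\}\in(0,\infty],
\]
so that $\mu(T,\gamma)\le E$ if and only if $\gamma\le\gamma_T(E)$.

Let $\Phi$ be the standard Gaussian distribution function, and $\tilde\Phi$ that of a standard Gaussian conditioned on $[-\log d,\log d]$. Define
\[
w(T)=\frac{q^{|T|-1}}{|\Aut T|},\qquad \bar g(E)=1-\frac1d-\frac{1+E}{d^2},\qquad
\Phi_k(\gamma,E)=\tilde\Phi\Bigl(\frac{\gamma-k\bar g(E)}{\sqrt k\,d^{-3/2}}\Bigr),
\]
and the deterministic, continuous, nondecreasing function
\begin{equation}\label{eq:I}
I(E)=N\sum_T\sum_{k\ge2}w(T)\,p_k\,\Phi_k\bigl(\gamma_T(E),E\bigr).
\end{equation}
For $s>0$ let $E_s=\sup\{E:I(E)\le s\}$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume \eqref{eq:range} and fix $j\ge2$.
\begin{enumerate}
\item $(I(\lambda_2),\dots,I(\lambda_j))$ converges in law to the first $j-1$ points of a Poisson process of rate one on $\mathbb R_+$. In particular,
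\[
\sup_{E>0}\,\bigl|\PP(\lambda_2>E)-e^{-I(E)}\bigr|\to0 .
\]
\item With high probability $\lambda_j$ is simple. Its unit eigenvector $v_j$ satisfies $\|v_j|_{T_{z_j}}\|\to1$ in probability, for some vertex $z_j$ of the $2$-core.
\item If a set $\mathcal S_N$ of pairs $(T,k)$ contributes $o(1)$ to $I(E_s)$ for every fixed $s$, then with high probability $(T_{z_j},k_{z_j})\notin\mathcal S_N$.
\end{enumerate}
\end{thm}

The next three theorems evaluate this law. The first gives the range of validity of \eqref{eq:DR} and the formula that replaces it for smaller $d$.

\begin{thm}\label{thm:location}
Assume \eqref{eq:range} and write $\lambda_2=2-2\cos\frac{\pi}{2\ell+1}$.
\begin{enumerate}
\item If $d\gg(\log N)^{2/5}$ is nonresonant, then $t_*\le\ell\le t_*+O(1/d)$ with high probability.
\item If $d^5/(\log N)^2\to b\in(0,\infty)$, then
$\ell=\max_{n\in\mathbb N}\bigl\{n-\frac{4\pi b}{27}(n-\theta)_+^3\bigr\}+o_{\PP}(1)$.
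\item If $d\ll(\log N)^{2/5}$, then $\ell=\theta+(1+o_{\PP}(1))\,\theta/\sqrt{\pi d^3}$, and the second term diverges.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} and the first part of the next theorem prove \cite[Conjecture 6.1]{DR}.

\begin{thm}\label{thm:line}
Assume \eqref{eq:range}, let $d$ be nonresonant and fix $j\ge2$. Let $k_*$ be the least $k$ with $Nq^{t_*}p_k\ge1$, and put $a=Nq^{t_*}p_{k_*}$ and $\alpha=k_*/d$.
\begin{enumerate}
\item If $d\gg\sqrt{\log N}$, then for fixed $i\in\mathbb Z$ and $x\in\mathbb R$,
\[
\PP\Bigl(\lambda_2>\mu\bigl(\LL_{t_*+1},(k_*+i)\bar g(\mu_{t_*})+x\sqrt\alpha/d\bigr)\Bigr)
=\exp\Bigl(-a\alpha^{-i}\Bigl(\frac{\alpha}{1-\alpha}+\Phi(x)\Bigr)\Bigr)+o(1).
\]
In particular,
\begin{equation}\label{eq:second}
\lambda_2=\mu_{t_*}-\frac{4\sin^2\omega_{t_*}}{(2t_*+1)k_*}\bigl(1+O_{\PP}(1/d)\bigr).
\end{equation}
With high probability $T_{z_j}\cong\LL_{t_*+1}$, and $v_j$ has mass $1-o_{\PP}(1)$ on the line $T_{z_j}\setminus\{z_j\}$ of size $t_*$.
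\item If $d\ll\sqrt{\log N}$, then with high probability $T_{z_j}$ is not isomorphic to any $\LL_n$.
\end{enumerate}
\end{thm}

The last theorem treats the windows $d=(1+o(1))(\log N)/n$.

\begin{thm}\label{thm:window}
Fix an integer $n\ge2$. Suppose that $d\sim(\log N)/n$ and that $Nd^{n-1+k}e^{-nd}/k!\to a_k\in[0,\infty]$ for every $k\ge1$, which can be arranged along a subsequence. Then $\lambda_2\le\mu_{n-1}$ with high probability. For fixed $0<E<\mu_{n-1}$ different from all $\mu(T,k)$ with $|T|=n$,
\[
\PP(\lambda_2>E)\to\exp\Bigl(-\sum_{k\ge1}\ \sum_{|T|=n,\ \mu(T,k)\le E}\frac{a_k}{|\Aut T|}\Bigr).
\]
\end{thm}

For example, if $Nd^4e^{-4d}\to a\in(0,\infty)$, the limit law has three atoms, at $0.120\ldots$, $0.139\ldots$ and $0.152\ldots$. Their masses are $1-e^{-a}$, $e^{-a}-e^{-3a/2}$ and $e^{-3a/2}$. The middle atom comes from a forked tree.

\section{Proof of Theorem \ref{thm:main}}

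\subsection{Notations}

We write $D_x$ for the degree of $x$, $B_j(\cdot)$ for balls with their induced graph, and $L|_S$ for a principal submatrix. The Dirichlet form of a graph $G$ is $\cE_G(f)=\sum_{xy\in G}(f_x-f_y)^2$, and $\cE=\cE_\G$. Positive constants $c,C$ may change from line to line. We put
\[
r=\lceil\log N/\sqrt d\,\rceil,\qquad \zeta=\exp(-(\log N)^{1/3}).
\]
Since \eqref{eq:range} forces $d\le2\log N$, we have $r\gg\theta$, $d^r=N^{o(1)}$ and $e^{-cr}\ll\zeta^C$.

For a rooted tree $T$, let $T^v$ consist of $v$ and its descendants. Let $T^{+j}$ be obtained by attaching a line of $j$ new vertices to $o$ and moving the root to its far end. Inverting the weighted Laplacian gives
\begin{equation}\label{eq:green}
\frac1{\mu(T,\gamma)}=\|R_{T,\gamma}\|,\qquad R_{T,\gamma}=\gamma^{-1}\one_T\one_T^*+\sum_{v\ne o}\one_{T^v}\one_{T^v}^* .
\end{equation}
A nonnegative unit vector $\psi$ has $1\le\langle\psi,\one_T\rangle^2\le|T|$. Hence, for $\gamma<\gamma'\le\infty$,
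\begin{equation}\label{eq:slope}
\frac1\gamma-\frac1{\gamma'}\le\frac1{\mu(T,\gamma)}-\frac1{\mu(T,\gamma')}\le|T|\Bigl(\frac1\gamma-\frac1{\gamma'}\Bigr).
\end{equation}
In particular $1/\gamma_T(E)$ is a $1$-Lipschitz function of $1/E$. Since $R_{T,1/j}$ is a principal submatrix of $R_{T^{+j},\infty}$, the inequality $\gamma_T(E)\ge1/j$ implies $\gamma_{T^{+j}}(E)=\infty$. As $w(T^{+j})=q^jw(T)$, this gives
\begin{equation}\label{eq:extend}
N\sum_{T:\,\gamma_T(E)\ge1/j}q^jw(T)\le2I(E)\qquad(j\ge1).
\end{equation}
By Cayley's formula,
\begin{equation}\label{eq:cayley}
\sum_{|T|=n}\frac1{|\Aut T|}=\frac{n^{n-1}}{n!}\le e^n,\qquad \sum_Tw(T)\le2,\qquad N\sum_{|T|>3\theta}w(T)\to0 .
\end{equation}
For $E\le1$ we also have
\begin{equation}\label{eq:support}
\Phi_k(\gamma,E)=1\ \text{ if }\gamma\ge k,\qquad \Phi_k(\gamma,E)=0\ \text{ if }\gamma\le(1-2/d)k .
\end{equation}

It suffices to prove Theorem \ref{thm:main} along subsequences on which $\theta\to\theta_\infty\in[1,\infty]$. We define an integer $t$ with $Nq^t\to\infty$, and an energy $\bar E$, in three cases.
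\begin{itemize}
\item[(A)] If $\theta_\infty=\infty$, then $t=\lfloor\theta\rfloor-1$ and $\bar E=\mu_t$.
\item[(B)] If $\theta_\infty$ is finite and not in $\{2,3,\dots\}$, then $t=\lfloor\theta_\infty\rfloor$ and $\bar E=\mu_t$.
\item[(C)] If $\theta_\infty\in\{2,3,\dots\}$, then $t=\theta_\infty-1$ and $\bar E=(1-2C_0/d)\mu_t$.
\end{itemize}
We fix an arbitrary $M\ge100$. The constant $C_0\ge2$ is given by Lemma \ref{lem:form} and depends only on $M$ and $\theta_\infty$.

A rooted tree $b$ truncated at generation $j$ is \emph{long} if generation $j$ is nonempty. It is \emph{conducting} if $\cE_b(f)\ge M\bar E\|f\|^2$ for all $f$ vanishing on generation $j$. Conducting trees are long. If $B_r(z)$ is a tree, its \emph{branches} are the components of $B_r(z)\setminus\{z\}$, regarded as truncated at generation $r-1$.

\begin{defn}\label{def:trap}
A vertex $z$ is a \emph{trap} of type $(T,k)$ if
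\begin{enumerate}
\item $B_r(z)$ is a tree with at most $N^{1/10}$ vertices;
\item it has $k\ge2$ long branches, all of them conducting;
\item $z$ and the other branches form a copy of $T$, and $|T|\ge1+t/2$;
\item the smallest eigenvalue $\lambda(z)$ of $L|_{B_{r-1}(z)}$ is at most $\bar E$.
\end{enumerate}
We denote by $\phi_z$ the corresponding unit eigenvector, and by $X(E)$ the number of traps with $\lambda(z)\le E$.
\end{defn}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:rigidity}
On an event $\Xi$ of probability $1-O(N^{-c})$ the following hold.
\begin{enumerate}
\item Every trap $z$ lies in the $2$-core and has type $(T_z,k_z)$. The balls $B_r(z)$ of distinct traps are disjoint.
\item For $E\le\bar E-\zeta^2$, we have $X(E-\zeta^2)\le\#\{j:\lambda_j\le E\}\le X(E+\zeta^2)$.
\item $\|(L-\lambda(z))\phi_z\|\le\zeta^2$ for every trap $z$.
\end{enumerate}
\end{prop}

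\begin{prop}\label{prop:poisson}
For fixed $s>0$ and large $N$, we have $(\log N)^{-3}\le E_s\le\bar E-2\zeta$. If $|E'-E_s|\le\zeta$, the expected number of traps with $\lambda(z)\le E'$ and type in a set $\mathcal S_N$ differs by $o(1)$ from the contribution of $\mathcal S_N$ to $I(E_s)=s$. The finite-dimensional laws of $(X(E_s))_{s>0}$ converge to those of a Poisson process of rate one.
\end{prop}

We also need a stable form of the Faber--Krahn inequality. For the minimality of the line among trees, see \cite{BL} and \cite[Section 5]{DR}.

\begin{prop}\label{prop:FK}
Let $Q$ be a connected set of $n$ vertices of a graph, with at least one outgoing edge. Let $\mu(Q)$ be the smallest eigenvalue of the principal submatrix of the Laplacian on $Q$.
\begin{enumerate}
\item Let $J$ be the set of $j\in[n]$ such that every $j$-subset of $Q$ has at least two outgoing edges. Then $\mu(Q)\ge(1+c|J|^3/n^3)\mu_n$, with $c$ universal.
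\item If two distinct vertices of $Q$ have neighbours outside $Q$, then $\mu(Q)\ge\mu_{n-1}$.
\end{enumerate}
\end{prop}

By \eqref{eq:support}, a tree contributing to $I(E)$ with $E\le1$ has $\gamma_T(E)>1$. For such a tree,
\begin{equation}\label{eq:contribute}
\mu_{|T|}\le\mu(T,1)<E .
\end{equation}
We construct $\Xi$ in Section \ref{sec:graph}, and prove the three propositions in Sections \ref{sec:rigidity}, \ref{sec:poisson} and \ref{sec:trees}. Section \ref{sec:explicit} deduces the other theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $s$, Proposition \ref{prop:poisson} shows that with high probability no $\lambda(z)$ lies in $(E_s-\zeta,E_s+\zeta]$. By Proposition \ref{prop:rigidity}, the number of $j$ with $I(\lambda_j)\le s$ is then $X(E_s)$. This gives the convergence in item 1. The uniform estimate follows from
\[
\{I(\lambda_2)>I(E)\}\subset\{\lambda_2>E\}\subset\{I(\lambda_2)\ge I(E)\}.
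\]

Cut $[0,E_s]$ at the points $E_{is/m}$, $1\le i\le m$. With probability $1-O_s(1/m)-o(1)$, the first piece contains no $\lambda(z)$, the others contain at most one, and none is closer than $\zeta$ to a cut. Let $m\to\infty$ and then $s\to\infty$. We find that with high probability the $j$ smallest $\lambda(z)$ are at distance at least $\zeta$ from each other and from $0$. Thus $\lambda_j$ is within $\zeta^2$ of one $\lambda(z)$, and at distance at least $\zeta/2$ from all other eigenvalues. By Proposition \ref{prop:rigidity}(3), $\|v_j-\phi_z\|=O(\zeta)$ for a suitable sign of $v_j$.

Since the long branches are conducting, the mass of $\phi_z$ outside $T_z$ is at most $\cE(\phi_z)/(M\bar E)\le1/M$. Hanging trees are disjoint, so $z$ is the vertex $z_j$ maximizing $\|v_j|_{T_z}\|$, which does not depend on $M$. As $M$ is arbitrary, item 2 follows. Item 3 follows from Proposition \ref{prop:poisson} and Markov's inequality.
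\end{proof}

\section{Probability estimates on the graph, construction of $\Xi$}\label{sec:graph}

Choose $\delta>0$ small in terms of $M$ and $\theta_\infty$, with $2\delta\theta<t/2$, and with $2\delta\theta<1$ in cases (B) and (C). Then choose $\epsilon\in(0,\delta)$ small in terms of $\delta$ and $\theta_\infty$, and put $\Theta=(1+\epsilon)\theta$. We may assume $\lfloor\Theta\rfloor=t$ in case (B) and $\lfloor\Theta\rfloor=t+1$ in case (C). Finally choose $\tau>0$ small and an integer $K$ large, in terms of $\epsilon$.

A \emph{seed} is a vertex of degree at most $\tau d$. Start from the set of seeds and add, one at a time, any vertex with at least $K$ neighbours in the current set. Call the final set $\cV$, its connected components \emph{clusters}, and put $H=[N]\setminus\cV$. This is a version of the core construction of \cite{AK,CO}; compare also \cite{Vir}. A cluster is \emph{large} if it has at least $\delta\theta$ vertices.

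\begin{lem}\label{lem:graph}
The event $\Xi$ that the following hold has probability $1-O(N^{-c})$.
\begin{enumerate}
\item If $S$ is connected and $|S|\le10r$, the clusters meeting $B_1(S)$ have total size at most $\Theta$.
\item $B_{2r}(Q)$ is a tree for every large cluster $Q$. The large clusters have total size at most $N^{1-c}$.
\item $|B_j(x)|\le2(2d)^j\log N$ for all $x$ and all $j\le2r$.
\item Every $S\subset H$ with $|S|\le N/2$ sends at least $\frac1{10}\sum_{x\in S}D_x$ edges to $H\setminus S$.
\end{enumerate}
Item 3 fails with probability smaller than any power of $1/N$.
\end{lem}

\begin{proof}
Let $n\le20r$ and $i\le2$. For small $\tau$ we have $\PP(\mathrm{Bin}(N-n,d/N)\le\tau d)\le e^{-(1-\epsilon/8)d}$. So the expected number of connected $n$-sets with at least $n-1+i$ edges and at least $m$ seeds is at most
\begin{equation}\label{eq:first}
N(ed)^n(n^2d/N)^i\,2^ne^{-(1-\epsilon/8)dm}\le N^{1-i-(1-\epsilon/8)m/\theta+o(1)} .
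\end{equation}
Outside an event of probability $O(N^{-c})$, every connected set of size at most $20r$ therefore has at most one cycle and at most $(1+\epsilon/2)\theta$ seeds.

Call $A\subset\cV$ \emph{self-generated} if each of its vertices is a seed or has $K$ earlier neighbours in $A$. If such an $A$ lies in a connected set of size at most $20r$, it spans at most $|A|$ edges. It then contains at least $(1-1/K)|A|$ seeds, so $|A|\le\Theta$.

It follows that all components have size at most $\Theta$ at every step of the construction. This is clear at the start. Suppose that adding $v$ first violates it. Take $v$ and at most $K$ old components containing $K$ of its neighbours, and add further old components adjacent to $v$ until the size exceeds $\Theta$. The result is connected, self-generated and of size $O(\theta)$, a contradiction. Adding to $S$ the clusters meeting $B_1(S)$, one at a time, proves item 1 in the same way.

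A large cluster has at least $\delta\theta/2$ seeds. A cycle in $B_{2r}(Q)$ yields a connected set of at most $4r+|Q|$ vertices containing $Q$ and a cycle. Item 2 thus follows from \eqref{eq:first} with $i=1$ and $i=0$, and Markov's inequality.

Condition on the exploration of $B_j(x)$. If the $j$-th sphere has at most $(2d)^j\log N$ vertices, then by Chernoff's bound the next one has more than $(2d)^{j+1}\log N$ with probability at most $N^{-d/3}$. This proves item 3.

For $n\le N/d^2$, the probability that some $n$-set spans $3n$ edges is at most $(n^2d^3/N^2)^n$. These bounds sum to $O(N^{-1/2})$. For $N/d^2\le n\le N/2$, a given $n$-set spans more than $dn$ edges, or has fewer than $dn/4$ outgoing edges, with probability at most $2e^{-dn/16}$. There are at most $(ed^2)^n$ such sets. So we may assume that every $S\subset H$ with $|S|\le N/2$ has at least $\frac19\sum_SD_x$ outgoing edges. At most $K|S|$ of them go to $\cV$, and $D_x>\tau d$ on $H$. Item 4 follows.
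\end{proof}

\section{Rigidity of the low eigenvalues, proof of Proposition \ref{prop:rigidity}}\label{sec:rigidity}

We work on $\Xi$. By Lemma \ref{lem:graph}(4), $H$ is connected. Let $\G_0$ be the component containing it (empty if $H$ is empty). Any other component is a cluster of size $n\le\Theta$, and contains no trap. By Fiedler's bound for connected graphs \cite{Fie}, its nonzero eigenvalues are at least $2-2\cos(\pi/n)=\mu_{(n-1)/2}>\bar E$. We may thus restrict attention to $\G_0$, where every cluster has an outgoing edge.

The graph on $H$ has minimum degree at least two. So $H$ lies in the $2$-core, and $T_z\setminus\{z\}\subset\cV$ for every $z$. Every long branch of a trap $z$ meets $H$, because $r>\Theta$. As there are at least two of them, $z$ and its edges to long branches lie in the $2$-core. The type of $z$ is therefore $(T_z,k_z)$.

Call a function $f$ on $\G_0$ \emph{admissible} if its support has at most $N/2$ points or if $\sum_HD_xf_x=0$.

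\begin{lem}\label{lem:form}
Let $C_0=400K/\tau$ and $c_0=1/500$. For admissible $f$,
\[
\cE(f)\ge(1-C_0/d)\,\cE(f\one_\cV)+c_0\sum_{x\in H}D_xf_x^2 .
\]
The same holds if any one edge is omitted from both Dirichlet forms.
\end{lem}

\begin{proof}
We use Cheeger's argument. Let $f\ge0$ be a function on $H$ with at most $N/2$ points in its support. Lemma \ref{lem:graph}(4), applied to the level sets of $f^2$, gives
\[
\tfrac1{10}\sum_HD_xf_x^2\le\sum_{xy\subset H}|f_x^2-f_y^2|\le\cE_H(f)^{1/2}\Bigl(2\sum_HD_xf_x^2\Bigr)^{1/2}.
\]
Hence $\cE_H(f)\ge\frac1{200}\sum_HD_xf_x^2$. This extends to admissible $f$, by applying it to $|f|$, or to the positive and negative parts of $f$ minus a median.

On an edge from $x\in\cV$ to $y\in H$, use $(f_x-f_y)^2\ge(1-C_0/d)f_x^2-(d/C_0)f_y^2$. Each $y$ lies on fewer than $K$ such edges, so the negative terms total at most $\frac1{400}\sum_HD_yf_y^2$. Edges touching $\cV$ were treated one by one, so any of them can be omitted. Omitting an edge $xy\subset H$ costs at most $2f_x^2+2f_y^2$, which is absorbed since $c_0<1/400$.
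\end{proof}

\begin{lem}\label{lem:conducting}
Let $b$ be a long branch, or a ball of radius $j\le r$ that is a tree of height $j$. If no cluster has more than $2\delta\theta$ vertices in $b$, then $b$ is conducting.
\end{lem}

\begin{proof}
Let $f$ vanish on the last generation of $b$, and extend it by zero. Then $\cE_b(f)$ is $\cE(f)$ with at most one edge omitted. After the last generation is removed, each component of $\cV\cap b$ has an outgoing edge in $b$. Lemma \ref{lem:form} and Proposition \ref{prop:FK} give
\[
\cE_b(f)\ge\tfrac12\mu_{2\delta\theta}\|f\one_\cV\|^2+c_0\tau d\|f\one_H\|^2 .
\]
In case (A), $\mu_{2\delta\theta}\ge2M\bar E$ for small $\delta$. In the other cases $\cV\cap b$ is empty.
\end{proof}

Put $E^+=\bar E(1+1/d)/(1-C_0/d)$. Then $E^+=(1+o(1))\mu_t$, and $E^+<\mu_t$ in case (C). A cluster $Q\subset\G_0$ is \emph{deep} if $\mu(Q)\le E^+$.

\begin{lem}\label{lem:deep}
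Deep clusters are large and at mutual distance more than $9r$. To each deep cluster $Q$ one can assign a vertex $z(Q)\in B_1(Q)$ satisfying items 1--3 of Definition \ref{def:trap}, in such a way that every trap is some $z(Q)$.
\end{lem}

\begin{proof}
Let $n=|Q|\le\Theta$. Since $\mu_n\le E^+$, we have $n\ge(1-o(1))t$. So $Q$ is large and $B_{2r}(Q)$ is a tree. We first find $z\in B_1(Q)$ in the $2$-core with
\begin{equation}\label{eq:most}
|Q\cap T_z|\ge\lfloor\Theta\rfloor-2\delta\theta,\qquad |T_z|\ge1+t/2 .
\end{equation}
A subset of $Q$ with only one outgoing edge is a tree that avoids the $2$-core. It therefore lies in some $T_z\setminus\{z\}$, and then $z\in B_1(Q)$. We now apply Proposition \ref{prop:FK}.

In case (A), $|J|\le C\epsilon^{1/3}\theta$. Some subset of size at least $(1-\delta)\theta$ thus has only one outgoing edge. In case (B), $n=t$ and $J=\emptyset$, so $Q$ itself has only one outgoing edge. In case (C), $\mu(Q)<\mu_t$. So $n=t+1$ and all outgoing edges start from the same vertex $x$. Either there is only one, or $x$ lies in the $2$-core and $Q=T_x$. This proves \eqref{eq:most}.

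Let $S$ be a path of at most $10r$ vertices starting in $B_1(Q)$. By \eqref{eq:most} and Lemma \ref{lem:graph}(1), the clusters meeting $B_1(S)$ have at most $2\delta\theta$ vertices outside $Q\cap T_z$. This gives the separation of deep clusters. With Lemmas \ref{lem:graph} and \ref{lem:conducting}, it also gives items 1--3 for $z(Q)=z$.

Finally, let $z'$ be a trap. Lemma \ref{lem:form} applied to $\phi_{z'}$ shows that some deep cluster $Q$ meets $B_{r-1}(z')$. Take for $S$ a shortest path from $Q$ to $z'$. The set $T_{z'}\setminus\{z'\}$ lies in clusters meeting $B_1(S)$, and has more than $2\delta\theta$ vertices. It must meet $T_{z(Q)}$, so $z'=z(Q)$.
\end{proof}

This proves item 1 of Proposition \ref{prop:rigidity}. Each deep cluster $Q$ is a tree, so it has a vertex whose removal leaves components of size at most $\lfloor|Q|/2\rfloor$. Let $\cD$ contain one such vertex from each deep cluster. In all three cases $\mu_{\lfloor|Q|/2\rfloor}\ge E^+$. By Lemma \ref{lem:form}, for $E\le\bar E$ and admissible $f$ vanishing on $\cD$,
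\begin{equation}\label{eq:coercive}
\langle f,(L-E)f\rangle\ge\frac{\bar E}{d}\|f\|^2+\frac{c_0}2\sum_HD_xf_x^2 .
\end{equation}
Let $U$ be the union of the balls $B_{r-1}(z(Q))$ over deep $Q$. These balls are disjoint and nonadjacent, and $|U|\le N^{1-c}$. By \eqref{eq:coercive}, each carries at most one eigenvalue in $[0,\bar E]$. Hence the eigenvalues of $L|_U$ in $[0,\bar E]$ are exactly the numbers $\lambda(z)$, with $z$ a trap.

\begin{lem}\label{lem:agmon}
If $E\le\bar E$, $h$ is supported in $U$ and $(L-E)h=0$ on $U\setminus\cD$, then $\|(Lh)|_{U^c}\|\le e^{-cr}\|h\|$.
\end{lem}

\begin{proof}
We use Agmon's method \cite{Agm}, with a weight that varies only inside $H$. Let $\rho_x$ be the least number of edges contained in $H$ on a path from $x$ to $\cD$. Put $\chi=e^{\eta\rho}-1$, where $\eta^2=c_0/4$. Since $\langle\chi^2h,(L-E)h\rangle=0$,
\[
\langle\chi h,(L-E)\chi h\rangle=\sum_{xy}(\chi_x-\chi_y)^2h_xh_y
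\le\eta^2\sum_HD_xe^{2\eta\rho_x}h_x^2\le\frac{c_0}2\sum_HD_x(\chi_x^2+1)h_x^2 .
\]
Apply \eqref{eq:coercive} to $\chi h$. This gives $\|\chi h\|^2\le(d/\bar E)\max_xD_x\,\|h\|^2\le(\log N)^C\|h\|^2$.

A vertex $x\in U$ with a neighbour outside $U$ is at distance at least $r-1-\Theta$ from $\cD$. Lemma \ref{lem:graph}(1), applied to the initial part of any path from $x$ to $\cD$, gives $\rho_x\ge r-1-3\Theta\ge r/2$. The claim follows from the bound on the degrees.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}, items 2 and 3]
Item 3 is Lemma \ref{lem:agmon} with $h=\phi_z$. Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $L|_U$. Subtracting from a function supported in $U$ its mean over $\G_0$ preserves its energy, and changes its norm by a factor $1-O(N^{-c})$. By the min-max principle, $\lambda_{j+1}\le(1+O(N^{-c}))\nu_j$.

Conversely, let $E=\lambda_{j+1}\le\bar E$. By \eqref{eq:coercive}, $L-E$ is invertible on $U\setminus\cD$. So every $f$ decomposes linearly as $f=h+g$, with $h$ as in Lemma \ref{lem:agmon} and $g=0$ on $\cD$. In the span of the first $j+1$ eigenvectors of $L(\G_0)$, choose $f\ne0$ such that $\sum_HD_xg_x=0$ and $h$ is orthogonal to the first $j-1$ eigenvectors of $L|_U$ (to all of them if there are fewer). By \eqref{eq:coercive}, $h\neq0$, and
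\[
0\ge\langle f,(L-E)f\rangle\ge(\nu_j-E)\|h\|^2-2e^{-cr}\|h\|\|g\|+\frac{\bar E}d\|g\|^2 .
\]
Thus $\nu_j\le E+e^{-2cr}d/\bar E\le E+\zeta^2$, which proves item 2.
\end{proof}

\section{Counting the traps, proof of Proposition \ref{prop:poisson}}\label{sec:poisson}

Let $b$ be a rooted tree truncated at generation $j$, with $n\le N^{1/10}$ vertices, of which $n'$ precede generation $j$. Counting labellings gives
\begin{equation}\label{eq:GW}
\PP(B_j(1)\cong b)=\bigl(1+O(N^{-1/2})\bigr)\frac{d^{\,n-1}e^{-dn'}}{|\Aut b|}.
\end{equation}
The last fraction is the probability of $b$ for the Galton--Watson tree with Poisson$(d)$ offspring. The same count gives the product formula for any fixed number of balls required to be disjoint. As in Lemma \ref{lem:graph}(3), the first $r$ generations of the Galton--Watson tree have more than $N^{1/10}$ vertices with probability $o(1/N)$.

For such a truncated tree $b$, let $\cR$ be the effective resistance from its root $y$ to generation $j$. If $b$ is conducting and $E\le\bar E$, define
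\[
g_y(E)=\min\bigl\{(1-f_y)^2+\cE_b(f)-E\|f\|^2: f=0\text{ on generation }j\bigr\}.
\]
Since $M\ge100$ and the value at $E=0$ is $1/(1+\cR)$,
\begin{equation}\label{eq:g}
\frac{0.99}{1+\cR}\le g_y\le1 .
\end{equation}
Define $g_x$ in the same way for each subtree. Minimizing first over the subtrees of the children gives
\begin{equation}\label{eq:recursion}
\frac1{1-g_y}=1-E+\sum_{x\text{ child of }y}g_x .
\end{equation}

\begin{lem}\label{lem:resistance}
For $r-4\le j\le r-1$, the Galton--Watson tree truncated at generation $j$ is conducting with probability at least $1-e^{-cd}$, and $\EE[e^{0.9d\cR}\mid\text{long}]\le C$.
\end{lem}

\begin{proof}
The extinction probability is at most $2e^{-d}$. By symmetry and Lemma \ref{lem:graph}, $B_j(1)$ meets a large cluster with probability $O(N^{-c})$. Lemma \ref{lem:conducting} and \eqref{eq:GW} give the first claim.

Let $\psi_j\ge1$ be the conditional expectation, so $\psi_0=1$. The number $k$ of long subtrees at the root is Poisson with mean in $[d-1,d]$. Their resistances $\cR_i$ satisfy $\cR\le k^{-2}\sum_i(1+\cR_i)$. By Jensen's inequality, the expectation given $k\ge1$ is at most $e^{0.9d/k}\psi_{j-1}^{1/k}$. Since $\PP(k\le d/100)\le e^{-0.94d}$ for large $d$, we get $\psi_j\le\frac12\psi_{j-1}+C\psi_{j-1}^{1/2}$. So $\psi_j$ is bounded.
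\end{proof}

Let $P_k(\gamma,E)$ be the probability that $k$ independent Galton--Watson branches are all conducting and satisfy $\sum_{i\le k}g_i(E)\le\gamma$.

\begin{lem}\label{lem:gauss}
Let $E,E'\le\bar E$. Except with probability $e^{-c\log^2d}$, a branch is conducting and has $1-g(E)\le2/d$. Uniformly for $2\le k\le3d$, $|E-E'|\le\zeta$ and $|\gamma-\gamma'|\le d^{-7}$,
\[
P_k(\gamma',E')=(1+o(1))\Phi_k(\gamma,E)+O(e^{-c\log^2d}).
\]
\end{lem}

\begin{proof}
By Chernoff's bound and Lemma \ref{lem:resistance}, the following hold except with probability $e^{-c\log^2d}$. The branch is conducting. Every vertex in generations $0,1,2$ has a number of children within $\sqrt d\log d$ of $d$. Every subtree rooted in generation $3$ is conducting and has $\cR\le1$.

On this event $g_x\in[0.49,1]$ in generation $3$. By \eqref{eq:recursion}, $1-g_x=O(1/d)$ in generation $2$, and $1-g_x=1/d+O(d^{-3/2}\log d)$ in generation $1$. If the root has $d+\sqrt d\,Y$ children, then $1/(1-g)=d+\sqrt d\,Y-E+O(d^{-1/2}\log d)$. Thus
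\[
g=1-\frac1d+\frac{Y}{d^{3/2}}-\frac{E+Y^2}{d^2}+O(d^{-5/2}\log^3d).
\]
This gives the first claim. Hoeffding's inequality for the variables $\min(Y_i^2,\log^2d)$ shows that $\sum_{i\le k}Y_i^2=k+O(\sqrt k\log^3d)$, except with probability $e^{-c\log^2d}$. With a similar exceptional probability,
\[
\sum_{i\le k}g_i(E')=k\bar g(E)+\sqrt k\,d^{-3/2}\bigl(Z+O(d^{-1/3})\bigr),
\]
where $Z$ is a standardized Poisson$(kd)$ variable. By Cram\'er's theorem on moderate deviations \cite[Chapter VIII]{Pet}, $\PP(Z\le x)\sim\Phi(x)$ uniformly for $x\ge-2\log d$. In that range $\Phi(x+O(d^{-1/3}))\sim\Phi(x)$. Finally $|\Phi-\tilde\Phi|\le e^{-c\log^2d}$ everywhere, and smaller $x$ are covered by monotonicity.
\end{proof}

There can be very many trees $T$, so additive errors are not enough. We compare each error with the weight of a configuration that has a smaller root degree or a longer stem.

\begin{lem}\label{lem:error}
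Let $E,E'\le\bar E$, $|E-E'|\le\zeta$ and $|1/\gamma-1/\gamma'|\le d^{-10}$. Put
\[
F=\sum_{k\ge2}p_k\Phi_k(\gamma,E),\qquad \Delta=\sum_{k\ge2}p_k|P_k(\gamma',E')-\Phi_k(\gamma,E)|.
\]
If $\gamma\ge1$, then $\Delta=o(F+q)$ uniformly. If $\gamma<1$ and $j=\lceil1/\gamma\rceil$, then $\Delta\le e^{-dj/4}q^j$.
\end{lem}

\begin{proof}
Suppose $\gamma\ge2d$. For $k\le3d/2$ we have $\Phi_k=1$, and $P_k=1-o(1)$ because $g\le1$. So $\Delta=o(1)$ and $F=1-o(1)$.

Suppose $1\le\gamma<2d$, so that $|\gamma-\gamma'|\le d^{-7}$. By \eqref{eq:support}, $\sum_{1\le k\le\gamma}p_k\le F+q$. Hence $p_k\le d^{k-\gamma+1}(F+q)$ for $k>\gamma$. By Lemma \ref{lem:gauss}, the terms $k\le\gamma+20$ contribute $o(F+q)$ to $\Delta$. For larger $k$ we have $\Phi_k=0$ and $(1-3/d)k-\gamma'\ge(k-\gamma)/2$. Also
\[
\EE[d^{6(1-g)};\text{conducting}]\le d^{12/d}+d^6e^{-c\log^2d}\le d^{18/d}.
\]
Markov's inequality gives $P_k\le d^{-6(k-\gamma')+18k/d}\le d^{-3(k-\gamma)}$. These terms also contribute $o(F+q)$.

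Suppose $x=1/\gamma>1$. Then all $\Phi_k$ vanish. On the event defining $P_k$, \eqref{eq:g} and the Cauchy--Schwarz inequality give
\[
\sum_{i\le k}\cR_i\ge0.98k^2x-k\ge1.9x+k-2 .
\]
By Lemma \ref{lem:resistance},
\[
\Delta\le\sum_{k\ge2}p_kC^ke^{-0.9d(1.9x+k-2)}\le Cd^2e^{-d(1+1.71x)} .
\]
This suffices, since $q^j\ge e^{-d(1+x)}$ and $x\ge j/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
\emph{Location of $E_s$.} By \eqref{eq:cayley} and \eqref{eq:contribute}, $I(\mu_{3\theta})\to0$. This gives the lower bound. For a constant $\alpha>0$, define $E$ by $1/E=1/\mu_t+1/(\alpha d)$. By \eqref{eq:slope}, $\mu(\LL_{t+1},\alpha d)\le E$, so
\[
I(E)\ge Nq^t\sum_{2\le k\le\alpha d}p_k .
\]
In cases (A) and (B) take $\alpha=2$. In case (C) take $\alpha=\mu_t/(4C_0)$, and note that $Nq^t=e^{(1-o(1))d}$ while the sum is at least $e^{-(1-c)d}$. In all cases $I(E)\to\infty$ and $E\le\bar E-2\zeta$.

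\emph{First moment.} Put $E=E_s$. Minimizing separately on $T$ and on the long branches, with $f(z)=1$, shows that $\lambda(z)\le E'$ if and only if $\sum_ig_i(E')\le\gamma_T(E')$. By \eqref{eq:GW}, the expected number of traps of type $(T,k)$ with $\lambda(z)\le E'$ is
\[
(1+o(1))\,Nw(T)\,p_k\,P_k(\gamma_T(E'),E')
\]
for $1+t/2\le|T|\le3\theta$, up to errors whose total is $o(1)$. Larger trees are negligible by \eqref{eq:cayley}. Smaller trees give no trap, and by \eqref{eq:contribute} they do not contribute to $I(E)$.

We have $|1/\gamma_T(E)-1/\gamma_T(E')|\le|1/E-1/E'|\le d^{-10}$. Apply Lemma \ref{lem:error} to each $T$ and sum using \eqref{eq:extend}:
\[
N\sum_Tw(T)\Delta_T\le o(1)\,I(E)+2\sum_{j\ge2}e^{-dj/4}I(E)=o(1).
\]
This proves the claim on expectations.

\emph{Higher moments.} Fix intervals $(E_{s_i'},E_{s_i}]$, $i\le m$, with $0\le s_i'<s_i\le s$ and $E_0=0$. Let $Y$ count the $m$-tuples of traps with disjoint balls $B_r(z_i)$ and with $\lambda(z_i)$ in the $i$-th interval. By the product form of \eqref{eq:GW}, $\EE Y\to\prod_i(s_i-s_i')$. On $\Xi$, distinct traps have disjoint balls. By the method of factorial moments, it remains to show that $\EE[Y;\Xi^c]\to0$.

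Let $X'$ be the largest number of traps with $\lambda(z)\le E_s$ and disjoint balls. The last computation bounds each factorial moment of $X'$, hence each moment. Since $X(E_s)\le X'\max_x|B_{2r}(x)|$, Lemma \ref{lem:graph}(3) gives $\EE Y^2\le\EE X(E_s)^{2m}\le N^{o(1)}$. As $\PP(\Xi^c)=O(N^{-c})$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Weighted Laplacians and entropy of trees, proof of Proposition \ref{prop:FK}}\label{sec:trees}

Let $\Gamma=(\min(i,j))_{i,j\le n}=R_{\LL_n,1}$. The eigenvalues of $\Gamma^{-1}$ are $2-2\cos((2i-1)\omega_n)$, $i\le n$; see \cite[Section 5]{DR}. So the top eigenvalue of $\Gamma$ is $\kappa=1/\mu_n$, and the others are at most $\kappa/4$. The top unit eigenvector is $u_j=2\sin(j\omega_n)/\sqrt{2n+1}$. For $J\subset[n]$ write $u(J)=\sum_{j\in J}u_j^2$. Then
\begin{equation}\label{eq:Gamma}
\Gamma\le\tfrac\kappa2(1+uu^*),\qquad u(J)\ge c|J|^3/n^3 .
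\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:FK}]
Let $f_1\ge\dots\ge f_n>f_{n+1}=0$ be the values of the unit ground state, and put $\xi_j=f_j-f_{j+1}$. Let $b_j\ge1$ be the number of edges leaving the first $j$ vertices. The square of a sum of nonnegative terms is at least the sum of their squares, so $\mu(Q)\ge\sum_jb_j\xi_j^2$. By \eqref{eq:Gamma} and the Cauchy--Schwarz inequality,
\[
1=\langle\xi,\Gamma\xi\rangle\le\frac\kappa2\Bigl(1+\sum_j\frac{u_j^2}{b_j}\Bigr)\sum_jb_j\xi_j^2\le\kappa\Bigl(1-\frac{u(J)}4\Bigr)\mu(Q).
\]
This proves item 1. In item 2, the edges inside $Q$ contribute at least $\sum_{j\le n-2}\xi_j^2$ to the energy, and the outgoing edges at least $f_{n-1}^2+f_n^2$. The total is at least $\mu_{n-1}\sum_{j<n}f_j^2+f_n^2\ge\mu_{n-1}$.
\end{proof}

The next lemma measures the cost of branching near the free end of a line.

\begin{lem}\label{lem:tip}
Let $|T'|=m\le n$ and $T=(T')^{+(n-m)}$, with $n\ge2$.
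\begin{enumerate}
\item If the root of $T'$ has at least two children and $\gamma\ge1$, then $\mu(T,\gamma)\ge\bigl(1+\frac{m^2}{3n^3}\bigr)\mu(\LL_n,\gamma)$.
\item For $k\ge2$, we have $1/\mu(T,k-1)\ge1/\mu(\LL_n,k)+cn/k^2-Cm^3/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify the vertices of $T$ with those of $\LL_n$ by a depth-first order. Then $R_{\LL_n,\gamma}-R_{T,\gamma}$ has nonnegative entries.

For item 1, let $\psi>0$ be the unit ground state for $(T,\gamma)$, and write $\psi(A)$ for its sum over $A$. Let $A_0$ be $T'$ without its root. Choose the order so that the first visited component $A_1$ of $A_0$ has $\psi(A_1)\le\psi(A_0)/2$. The entries of the difference are at least one on $A_0^2\setminus A_1^2$, so
\[
\|R_{\LL_n,\gamma}\|\ge\|R_{T,\gamma}\|+\tfrac34\psi(A_0)^2 .
\]
By \eqref{eq:green}, $\psi$ increases away from the root, so $\psi(A_0)\ge\frac{m-1}n\psi(T)$. The entries of $R_{T,\gamma}$ are at most $n$, so $\psi(T)^2\ge\|R_{T,\gamma}\|/n$. Item 1 follows since $m\ge3$.

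For item 2, let $\psi$ be the unit ground state for $(\LL_n,k)$. By \eqref{eq:green}, $\|\psi\|_\infty\le\mu_{n-1}n^{3/2}\le Cn^{-1/2}$, and hence $\psi(T)^2\ge cn$. Test $R_{T,k-1}$ on $\psi$. Compared with $R_{\LL_n,k}$, the first term of \eqref{eq:green} gains at least $\psi(T)^2/k^2$. The $m-1$ other terms that change lose at most $m^3\|\psi\|_\infty^2$ in total.
\end{proof}

We now count the trees that are almost as good as the line. Define
\[
W_n(y)=\sum_{|T|=n,\ \mu(T,1)\le\mu_{n-y}}\frac1{|\Aut T|},
\]
which vanishes for $y<0$.

\begin{prop}\label{prop:entropy}
If $n\to\infty$ and $c\le y=o(n)$, then $\log W_n(y)=(3+o(1))\bigl(n^2y/(4\pi)\bigr)^{1/3}$.
\end{prop}

\begin{proof}
\emph{Step 1: the eigenvalue.} A \emph{spine} is a path starting at the root. For a tree with a spine, put $S=\{|T^v|:v\text{ in the spine}\}$, $J=[n]\setminus S$ and $p=u(J)$. In $R_{T,1}=\sum_v\one_{T^v}\one_{T^v}^*$, the vectors of the spine have Gram matrix $\Gamma|_S$. If all subtrees off the spine have size at most $h$, the remaining sum has norm at most $h^2$. Hence
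\begin{equation}\label{eq:spine}
\|\Gamma|_S\|\le1/\mu(T,1)\le\|\Gamma|_S\|+h^2 .
\end{equation}
From $\Gamma\ge\kappa uu^*$ and \eqref{eq:Gamma}, we get $\kappa(1-p)\le\|\Gamma|_S\|\le\kappa(1-p/2)$.

For $p\le1/2$ the upper bound can be improved. Let $\Gamma'=\Gamma-\kappa uu^*$ and $\hat u=u\one_S/\sqrt{1-p}$. Since $\Gamma'u=0$ and $\Gamma'\le\Gamma$,
\[
\langle\hat u,\Gamma'\hat u\rangle\le2\langle u\one_J,\Gamma u\one_J\rangle\le2n|J|p\le C\kappa p^{4/3}.
\]
Write a unit vector supported in $S$ as $v=a\hat u+v'$ with $v'\perp\hat u$. Then
\[
\langle v,\Gamma v\rangle\le\kappa a^2(1-p)+2\langle v',\Gamma'v'\rangle+2\langle\hat u,\Gamma'\hat u\rangle\le\kappa(1-p+Cp^{4/3}).
\]
Now $1/\mu_{n-y}=\kappa(1-(2+o(1))y/n)$. In terms of $\sigma=\sum_{j\in J}\sin^2(j\omega_n)=(2n+1)p/4$, we obtain two implications.
\begin{itemize}
\item[(a)] If $\sigma\le(1-\eta)y$ for a fixed $\eta>0$, then $\mu(T,1)\le\mu_{n-y}$.
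\item[(b)] If $\mu(T,1)\le\mu_{n-y}$ and $h\le n^{2/5}$, then $\sigma\le(1+o(1))y$.
\end{itemize}

\emph{Step 2: coding.} Deleting the edges of the spine leaves a sequence of rooted trees, which we call bushes. List them from the far end of the spine to the root. Give each bush a plane order and read it breadth first. Let $k_j$ be the number of children, within its bush, of the $j$-th vertex. The sequence $(k_j)$ determines the plane bushes. It accounts for a weight $\prod_j1/k_j!$ in the number of labelled rooted trees with a spine, divided by $n!$.

The set $J$ consists of the positions that are not last in their bush. For $j\in J$, the parent of vertex $j+1$ is in the same bush, at a position at most $j$. Put
\[
\beta=\Bigl(\frac{n}{2\sqrt\pi\,y}\Bigr)^{2/3},\qquad V_j=\beta\sin^2(j\omega_n),\qquad s=n/\sqrt\beta .
\]
As $V_j$ is increasing, $\sum_jk_jV_j\le\beta\sigma$. We have $\beta\to\infty$ and $\beta y=(n^2y/(4\pi))^{1/3}=s/(2\sqrt\pi)\ge cn^{2/3}$. Also $V_j\sim(\pi j/(2s))^2$ for $j=O(s)$, and $V_j\ge c(j/s)^2$ for all $j$. Therefore
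\begin{equation}\label{eq:gaussint}
\sum_je^{-V_j}\sim2\beta y,\qquad \sum_jV_je^{-V_j}\sim\beta y .
\end{equation}

\emph{Step 3: upper bound.} Take a labelled tree with $\mu(T,1)\le\mu_{n-y}$. The vertices with $|T^v|>n^{2/5}$ form a subtree with at most $n^{3/5}$ leaves. Turn this subtree into a spine by making each of its vertices the child of its predecessor in depth-first order. At most $n^{3/5}$ vertices change parent, so each image has at most $\exp(O(n^{3/5}\log n))=e^{o(\beta y)}$ preimages. No vertex loses an ancestor, so the entries of $R_{T,1}$ do not decrease. Thus (b) applies to the image, and
\[
W_n(y)\le e^{(1+o(1))\beta y}\sum_{(k_j)}\prod_j\frac{e^{-k_jV_j}}{k_j!}
\le\exp\Bigl((1+o(1))\beta y+\sum_je^{-V_j}\Bigr).
\]
By \eqref{eq:gaussint} the exponent is $(3+o(1))\beta y$.

\emph{Step 4: lower bound.} Fix $A>1$ and let $\mathcal I$ be the set of integers in $[s/A,As]$. Take independent Poisson variables $k_j$, of mean $e^{-V_j}$ for $j\in\mathcal I$ and zero otherwise, and decode them into bushes. A bush of size more than $m$ requires $m$ consecutive $k_j$ with sum at least $m$. The means are bounded away from one, so with high probability all bushes have size at most $\log^2n$. In that case a bush ends at position $n$, and $\beta\sigma=(1+o(1))\sum_jk_jV_j$.

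By Chebyshev's inequality, with high probability $\sum_jk_jV_j=(1-\eta_A+o(1))\beta y$. Here $\eta_A>0$, and $\eta_A\to0$ as $A\to\infty$. So (a) applies. The weight of a sequence is its probability multiplied by $\exp(\sum_{\mathcal I}e^{-V_j}+\sum_jk_jV_j)$, and a labelled rooted tree has $n$ spines. Hence
\[
\log W_n(y)\ge\sum_{\mathcal I}e^{-V_j}+(1-\eta_A+o(1))\beta y-\log(2n).
\]
Letting $A\to\infty$ completes the proof.
\end{proof}

\section{Evaluating the intensity, proof of Theorems \ref{thm:location}--\ref{thm:window}}\label{sec:explicit}

By Theorem \ref{thm:main}, it suffices to estimate $I$.

\begin{proof}[Proof of Theorem \ref{thm:location}]
Put $Z(x)=\sum_nNq^nW_n(n-x)$. We claim that for every $\eta>0$ there is $C_\eta$ such that, for $x\ge\max(1,\theta-2)$,
\begin{equation}\label{eq:Z}
\tfrac12Z(x)\le I(\mu_x)\le3e^{\eta d}Z(x-C_\eta/d)+o(1).
\end{equation}
The lower bound is \eqref{eq:extend} with $j=1$. For the upper bound, choose a constant $\alpha>0$ with $\sum_{k\le\alpha d}p_k\le qe^{\eta d}$. By \eqref{eq:contribute}, the terms $k\le\alpha d$ contribute at most $e^{\eta d}Z(x)$. If $(T,k)$ contributes with $k>\alpha d$ and $|T|\le3\theta$, then \eqref{eq:slope} and \eqref{eq:support} give $\mu(T,\infty)\le\mu_{x-C_\eta/d}$. Some subtree $T_1$ attached to the root then has $\mu(T_1,1)\le\mu_{x-C_\eta/d}$. Since $w(T)\le qw(T_1)w(T\setminus T_1)$, \eqref{eq:cayley} bounds these terms by $2Z(x-C_\eta/d)$. This proves \eqref{eq:Z}.

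Since $W_n\le e^n$, the terms of $Z$ with $n>\theta(1+3/d)+1$ sum to at most $e^{-d/2}$. If $\theta\to\infty$, Proposition \ref{prop:entropy} applies to the other terms with $n-x\ge c$, and gives
\begin{equation}\label{eq:exponent}
\frac1d\log\bigl(Nq^nW_n(n-x)\bigr)=-(1+o(1))(n-\theta)+(3+o(1))\Bigl(\frac{\theta^2(n-x)}{4\pi d^3}\Bigr)^{1/3}.
\end{equation}
Note that $d^3/\theta^2\sim d^5/(\log N)^2$.

In item 1, $Z(t_*)\ge Nq^{t_*}\to\infty$. For $n>t_*$ we have $n-\theta\ge\epsilon_0(n-t_*)$. For the terms that remain, $\log W_n(n-t_*)=o(d)(n-t_*)$, by Proposition \ref{prop:entropy}, or by \eqref{eq:cayley} if $\theta$ is bounded. So $Z(x)\le e^{-\epsilon_0d/2}$ for all $x>t_*$. With $\eta=\epsilon_0/4$, \eqref{eq:Z} gives $I(\mu_{t_*+2C_\eta/d})\to0$.

In item 2, let $x_*=\theta+O(1)$ be the stated maximum and fix $\eta'\in(0,1)$. For $x=x_*-\eta'$, the maximizing $n$ makes \eqref{eq:exponent} at least $c>0$, so $I(\mu_x)\to\infty$. Only the terms $n\ge x_*+2\eta'$ contribute to $Z(x_*+2\eta')$, and each is at most the same term of $Z(x_*+\eta')$. For these terms, $n-x_*\le\frac{4\pi b}{27}(n-\theta)_+^3$ shows that \eqref{eq:exponent} with $x=x_*+\eta'$ is at most $-c(1+n-\theta)$. Taking $\eta$ small in \eqref{eq:Z} gives $I(\mu_{x_*+3\eta'})\to0$.

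In item 3, $\Lambda=\theta d^{-3/2}\to\infty$. Write $x=\theta+a\Lambda$ with $a>0$ fixed, and $n=x+v\Lambda$. Then \eqref{eq:exponent} equals
\[
\Lambda\bigl(-a-v+3(v/(4\pi))^{1/3}+o(1+v)\bigr).
\]
By monotonicity of $W_n$, this is also an upper bound when $n-x<1$. The maximum of $3(v/(4\pi))^{1/3}-v$ is $1/\sqrt\pi$. So $Z(x)\to\infty$ if $a<1/\sqrt\pi$, and $Z(x)\le2e^{-d/2}$ if $a>1/\sqrt\pi$. We conclude by \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Put $n=t_*+1$ and $A_k=Nq^{t_*}p_k$. By nonresonance and Stirling's formula, $\alpha$ stays in a compact subset of $(0,1)$. Since $A_{k-1}/A_k=k/d$, we have $1\le a\le1/\alpha$ and
\[
A_{k_*+i}\sim a\alpha^{-i}\ \text{ for fixed }i,\qquad A_{k_*-i}\le a\alpha^i\ \text{ for all }0\le i\le k_* .
\]
The energies below are smaller than $\mu_{t_*}$, so by \eqref{eq:contribute} trees with $|T|<n$ do not contribute.

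\emph{Item 1.} Here $n=o(d)$. Let $\gamma=(k_*+i)\bar g(\mu_{t_*})+x\sqrt\alpha/d=k_*+O(1)$ and $E=\mu(\LL_n,\gamma)$. Trees with $|T|>n$ contribute $O(Nq^ne^n)=o(1)$ to $I(E)$. Pairs with $|T|=n$ and $k\le k_*/2$ contribute $O(e^n\alpha^{k_*/2})=o(1)$.

Suppose that $(T,k)$ contributes, with $|T|=n$, $k>k_*/2$ and $T\ne\LL_n$. Write $T$ as in Lemma \ref{lem:tip}(1), and put $\gamma'=(1-2/d)k$. Then $\mu(T,\gamma')\le E$, so that lemma and \eqref{eq:slope} give
\[
n\Bigl(\frac1{\gamma'}-\frac1\gamma\Bigr)\ge\frac{m^2}{3n^3E}\ge\frac{cm^2}n .
\]
Hence $k_*-k\ge cm^2d^2/n^2-O(1)$. These pairs contribute at most $C\sum_{m\ge3}e^m\alpha^{cm^2d^2/n^2}=o(1)$.

It remains to consider $T=\LL_n$. By \eqref{eq:slope}, $E=\mu_{t_*}+O(1/d)$. So $\Phi_k(\gamma,E)$ equals $1$ for $k<k_*+i$, equals $\Phi(x)+o(1)$ for $k=k_*+i$, and vanishes for larger $k$. Summing against $A_k$ gives the stated law.

The ground state on the line is $\cos((h-\frac12)\omega)$, where $h=1$ is the free end. The equation at the root shows that, for $0<y\le1$, we have $\mu(\LL_n,\gamma)=\mu_{t_*+y}$ exactly when
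\[
\gamma=1-\cos\omega+\sin\omega\cot(y\omega),\qquad\omega=\omega_{t_*+y}.
\]
Thus $y=(1+O(1/\gamma))\sin\omega_{t_*}/(\gamma\omega_{t_*})$. Expanding $\mu_{t_*+y}$ with $\gamma=k_*+O_{\PP}(1)$ gives \eqref{eq:second}.

Each $E_s$ is below $E$ for some fixed $i$. By Theorem \ref{thm:main}(3), with high probability $T_{z_j}\cong\LL_n$ and $k_{z_j}>k_*/2$. The eigenvalue equation at $z_j$ then gives $|v_j(z_j)|\le\sqrt{D_{z_j}}/(D_{z_j}-1)\to0$.

\emph{Item 2.} Here $n\gg d$. Fix $i\ge1$ and let $E=\mu(\LL_n,k_*-i)$. For every fixed $m$, Lemma \ref{lem:tip}(2) shows that all trees $T=(T')^{+(n-m)}$ with $|T'|=m$ have $\gamma_T(E)\ge k_*-i-1$ for large $N$. So $I(E)\ge A_{k_*-i-1}m^{m-1}/m!$. As $m$ is arbitrary, $I(E)\to\infty$, and $E_s\le E$ for every fixed $s$.

The lines contribute at most $\sum_{k\le k_*-i+3}A_k+2Nq^n\le C\alpha^i+o(1)$ to $I(E)$. As $i$ is arbitrary, they contribute $o(1)$ to $I(E_s)$, and Theorem \ref{thm:main}(3) applies.
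\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
By \eqref{eq:extend}, $I(\mu_{n-1})\ge Nq^{n-1}/2\to\infty$. Now fix $E$ as in the statement. Trees with $|T|<n$ do not contribute to $I(E)$, and those with $|T|\ge n+2$ contribute $O(Nq^{n+1})=o(1)$.

If $|T|=n$, then $\mu(T,\infty)\ge\mu_{n-1}>E$. So $\gamma_T(E)$ is finite, and by assumption it is not an integer. By \eqref{eq:support}, for large $N$ the contribution of $T$ is the sum of $Nq^{n-1}p_k/|\Aut T|$ over the $k\ge2$ with $\mu(T,k)\le E$. These give the terms $k\ge2$ of the limit.

If $|T|=n+1$ and $\gamma_T(E)<\infty$, the contribution is $O(Nq^nd^Ce^{-d})=o(1)$. If $|T|=n+1$ and $\gamma_T(E)=\infty$, some subtree $T'$ attached to the root has $\mu(T',1)\le E<\mu_{n-1}$. Then $|T'|=n$ and $T=(T')^{+1}$. Each such $T'$ contributes $(1+o(1))Nq^n/|\Aut T'|$. These give the terms $k=1$.
\end{proof}

\section{Outlook}

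For $d=O(\sqrt{\log N})$, and in the windows when $\theta\to\infty$, the fluctuations of $\lambda_2$ are determined by \eqref{eq:I}, but we have not reduced this sum to a closed form. For small $d$ this calls for a local limit theorem refining Proposition \ref{prop:entropy}. Bounded $d$ is not covered, because Lemmas \ref{lem:form} and \ref{lem:gauss} require $d\to\infty$.

\end{document}
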